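\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
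\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{The character table determines the existence of Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the character table of a finite group $G$ determines, for every set of primes $\pi$, whether $G$ has a Hall $\pi$-subgroup. We also prove that it determines whether a Sylow $p$-subgroup of $G$ normalizes a Sylow $r$-subgroup, and hence the prime divisors of every Sylow number of $G$. This answers a question of Beltr\'an et al. Neither solvability nor knowledge of the power maps is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem 11 \cite{Br} asks what the character table of a finite group says about the existence of subgroups. Kimmerle and Sandling \cite{KS} showed that the table determines whether there is a \emph{nilpotent}, or an \emph{abelian}, Hall $\pi$-subgroup. Beltr\'an et al.\ \cite{B+} gave explicit criteria for these two properties.

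The table also determines the chief factors \cite{KLST}, and so every property that depends only on them. This includes P.~Hall's property $D_\pi$ \cite[Theorem 7.7]{RV06}. By the conjugacy theorem of Gross \cite{Gr}, it also includes the existence of Hall $\pi$-subgroups when $2\notin\pi$. In general, however, existence does not depend only on the chief factors: $\PSL_2(7)\times C_2$ has a Hall $\{2,3\}$-subgroup and $\PGL_2(7)$ has none. We settle the general case.

\begin{thmA}
Let $G$ and $G^*$ be finite groups with the same character table, and let $\pi$ be any set of primes. Then $G$ has a Hall $\pi$-subgroup if and only if $G^*$ has one.
\end{thmA}

A group has a solvable Hall $\pi$-subgroup if and only if it has a Hall $\{p,r\}$-subgroup for all $p,r\in\pi$ \cite{BK}. So Theorem A shows that the table also determines the existence of solvable Hall $\pi$-subgroups.

Let $\nu_r(G)$ be the number of Sylow $r$-subgroups of $G$. In \cite[\S4]{B+} it is asked whether the table detects that a Sylow $p$-subgroup normalizes a Sylow $r$-subgroup, that is, that $p\nmid\nu_r(G)$. This is proved there for $p$-solvable groups. Later, Navarro and Rizo \cite{NR} computed $\nu_r(G)$ for $r$-solvable $G$ from the table together with the $r$-power map, and Kimmerle and K\"oster \cite{KK} treated several special classes of groups. Again the chief factors do not suffice, since $\nu_2(\Alt_5\times C_2)=5$ and $\nu_2(\Sym_5)=15$. We answer the question for all finite groups.

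\begin{thmB}
Let $G$ and $G^*$ be finite groups with the same character table, and let $p\ne r$ be primes. Then some Sylow $p$-subgroup of $G$ normalizes a Sylow $r$-subgroup if and only if the same holds in $G^*$. Equivalently, $\nu_r(G)$ and $\nu_r(G^*)$ have the same prime divisors.
\end{thmB}

Both theorems apply in particular when $\mathbb ZG\cong\mathbb ZG^*$. We do not settle Navarro's stronger question, whether the table determines the number $\nu_r(G)$ itself.

Both properties depend on the automorphisms that $G$ induces on the simple factors of its chief factors. These simple factors are usually not normal, so one must first locate them in the table. We do this by an elementary argument.

\begin{thmC}
Let $G$ and $G^*$ have the same character table. Let $N=S_1\times\dots\times S_k$ be a minimal normal subgroup of $G$, with the $S_i$ nonabelian simple, and let $N^*$ be the corresponding normal subgroup of $G^*$. Then the classes in $S_1\cup\dots\cup S_k$ correspond exactly to the classes in the union of the simple factors of $N^*$.
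\end{thmC}

Theorem C reduces Theorems A and B to a statement about two almost simple groups which fuse the classes of their common socle in the same way (Section 3). Such groups need not be isomorphic: $M_{10}$ and $\Aut(\Alt_6)$ have the same orbits on $\Alt_6$. In Section 4 we recover the field and graph automorphisms from the semisimple classes, and enough about the diagonal automorphisms from the unipotent classes. Sections 5 and 6 finish the proofs. We use the classification of the finite simple groups and that of their Hall subgroups.

\section{Locating the simple factors}

Throughout, $G$ and $G^*$ are finite groups with the same character table. That is, there are bijections $\chi\mapsto\chi^*$ of irreducible characters and $K\mapsto K^*$ of classes with $\chi^*(K^*)=\chi(K)$. We extend $*$ to unions of classes. For $x\in G$ we let $x^*$ denote any element of $(x^G)^*$, and $x_\sigma$ the $\sigma$-part of $x$ for a set of primes $\sigma$. We use the following known facts.

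\begin{enumerate}
\item[(T1)] The map $*$ preserves class sizes and class multiplication constants.
\item[(T2)] If $N\trianglelefteq G$, then $N^*\trianglelefteq G^*$, and $*$ identifies the tables of $G/N$ and $G^*/N^*$. If $N$ is minimal normal, then so is $N^*$, and $N\cong N^*$ \cite{KLST}.
\item[(T3)] If $m$ is prime to $|G|$, then $(x^m)^*$ is conjugate to $(x^*)^m$.
\item[(T4)] For every set of primes $\sigma$, the element $(x_\sigma)^*$ is conjugate to $(x^*)_\sigma$. This follows from Higman's theorem; see \cite[Theorems 8.20 and 8.21]{Is}.
\end{enumerate}

\begin{lem}\label{count}
Let $r$ be a prime, $x\in G$ an $r$-element, and $Y$ a union of classes of $r'$-elements. Then $|C_G(x)\cap Y|=|C_{G^*}(x^*)\cap Y^*|$.
\end{lem}

\begin{proof}
The number of $g\in G$ with $g_r\in x^G$ and $g_{r'}\in Y$ is $|x^G|\,|C_G(x)\cap Y|$. Apply (T1) and (T4).
\end{proof}

For an element $y$ of $N=S_1\times\dots\times S_k$, or of $N^*$, let the \emph{weight} $\wt(y)$ be the number of nontrivial coordinates of $y$.

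\begin{proof}[Proof of Theorem C]
Put
\[
X=\{y\in N:\wt(y)=\wt(y^*)=1\},\qquad S=S_1,\qquad Y=X\cap S.
\]
The set $X$ is closed under inversion and $G$-conjugation, and $G$ is transitive on the $S_i$. By the symmetry between $G$ and $G^*$, it suffices to prove that $Y\cup\{1\}=S$.

\emph{Step 1: $Y\neq\emptyset$.} Fix a prime $r$ dividing $|S|$. For $s\in S$ let $h(s)$ be the number of $r'$-elements of $C_S(s)$. The $r'$-elements generate $S$, so $h(s)<h(1)$ for $s\ne1$. An element $y=(y_1,\dots,y_k)$ centralizes exactly $\prod_i h(y_i)$ of the $r'$-elements of $N$. Among the nontrivial $r$-elements $y\in N$, this number can therefore be maximal only when $\wt(y)=1$. The same holds in $N^*$. By Lemma \ref{count}, every $y$ attaining the maximum lies in $X$.

\emph{Step 2: if $1\ne y\in S$ and $y=ab$ for at least three pairs $(a,b)\in Y\times Y$, then $y\in Y$.} By (T1), the element $y^*\ne1$ is a product of two elements of weight one in at least three ways. An element of weight two has exactly two such factorizations, and an element of larger weight has none. So $\wt(y^*)=1$.

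\emph{Step 3: if $a,b\in Y$ do not commute, then $ab\in Y$.} Apply Step 2 to the three distinct pairs $(a,b)$, $(b,b^{-1}ab)$ and $(aba^{-1},a)$.

\emph{Step 4: $Y\cup\{1\}$ is closed under multiplication.} Suppose that $a,b\in Y$ and $y=ab\notin Y\cup\{1\}$. By Step 3, $a$ and $b$ commute.

Every $c\in Y$ centralizes at least one of $a,b,y$. For otherwise Step 3 gives in turn $bc\in Y$, then $yc=a(bc)\in Y$, and then $y=(yc)c^{-1}\in Y$. An element centralizing two of $a,b,y$ centralizes all three. Hence
\[
Y\setminus C_S(y)=Y_a\cup Y_b,
\]
where $Y_a$ consists of the elements of $Y$ centralizing $a$ but not $b$, and $Y_b$ of those centralizing $b$ but not $a$.

By Step 1, $Y$ generates $S$. So the subgroup $\langle Y_a,Y_b\rangle$ is nontrivial. It is normalized by $C_S(y)$ and by $Y\setminus C_S(y)$, so it equals $S$. If $Y_a$ and $Y_b$ commuted elementwise, then $\langle Y_a\rangle\le C_S(a)$ and $\langle Y_b\rangle\le C_S(b)$ would be proper normal subgroups generating $S$, which is impossible. Choose noncommuting $c\in Y_a$ and $d\in Y_b$.

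By Step 3, $cd^{-1}\in Y$. This element centralizes neither $a$ nor $b$, so it centralizes $y$. Thus $y^c=y^d$, and
\[
y^c=a\cdot b^c=b^c\cdot a=a^d\cdot b .
\]
The second factors $b^c,a,b$ are distinct, because $c$ centralizes $a$ but not $b$. Step 2 gives $y^c\in Y$, a contradiction.

So $Y\cup\{1\}$ is a nontrivial normal subgroup of $S$, as required.
\end{proof}

The weight of $y$ is the least number of elements of weight one with product $y$. So Theorem C and (T1) give
\begin{equation}\label{weight}
\wt(y^*)=\wt(y)\qquad\text{for all }y\in N.
\end{equation}

\begin{defn}
Let $S$ be a nonabelian simple group and $S\le A,B\le\Aut(S)$. An \emph{$A$-class} is an orbit of $A$ on $S$. We call $A$ and $B$ \emph{matched} if there is a bijection from the $A$-classes to the $B$-classes which preserves sizes, commutes with taking $\sigma$-parts for every set of primes $\sigma$, and commutes with taking $m$th powers for every $m$ prime to $|S|$.
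\end{defn}

Write $\Aut_G(S_1)=N_G(S_1)/C_G(S_1)$.

\begin{cor}\label{matched}
In Theorem C, use {\rm(T2)} to identify $S_1$ and a simple factor $S_1'$ of $N^*$ with one group $S$. Then $A=\Aut_G(S_1)$ and $B=\Aut_{G^*}(S_1')$ are matched.
\end{cor}

\begin{proof}
The map $K\mapsto K\cap S_1$ is a bijection from the $G$-classes of weight one to the nontrivial $A$-classes, and $|K|=k|K\cap S_1|$. The same holds in $G^*$. An integer prime to $|S|$ is congruent modulo $|S|$ to one prime to $|G|$. Now apply Theorem C, (T1), (T3) and (T4).
\end{proof}

\section{Reduction to matched almost simple groups}

Let $\cH_\pi(S)$ be the set of conjugacy classes of Hall $\pi$-subgroups of $S$. In this section we deduce Theorems A and B from the following result.

\begin{thm}\label{main}
Let $A$ and $B$ be matched groups with socle $S$.
\begin{enumerate}
\item[(a)] For every set of primes $\pi$, the group $A$ fixes a member of $\cH_\pi(S)$ if and only if $B$ does.
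\item[(b)] Let $p\ne r$ be primes with $p$ dividing $|S|$, and let $Q_A\in\Syl_r(A)$ and $Q_B\in\Syl_r(B)$. Then $p\mid\nu_r(SQ_A)$ if and only if $p\mid\nu_r(SQ_B)$.
\end{enumerate}
\end{thm}

We write $G\in E_\pi$ if $G$ has a Hall $\pi$-subgroup. The next criterion is due to Revin and Vdovin.

\begin{lem}\label{frattini}
Let $N\trianglelefteq G$. Then $G\in E_\pi$ if and only if $G/N\in E_\pi$ and $G$ fixes a member of $\cH_\pi(N)$.
\end{lem}

\begin{proof}
If $G\in E_\pi$, then $G/N\in E_\pi$, and by the main theorem of \cite{RV14} there is a Hall $\pi$-subgroup $H$ of $N$ with $G=NN_G(H)$. Conversely, given such an $H$, the group $N_G(H)/H$ has the normal $\pi'$-subgroup $N_N(H)/H$ with quotient $G/N$. If $G/N\in E_\pi$, the Schur--Zassenhaus theorem gives a Hall $\pi$-subgroup of $N_G(H)/H$. Its preimage is a Hall $\pi$-subgroup of $G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
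We use induction on $|G|$. Let $N$ be a minimal normal subgroup. By induction, $G/N\in E_\pi$ if and only if $G^*/N^*\in E_\pi$. If $N$ is abelian, Lemma \ref{frattini} finishes the proof. Otherwise $\cH_\pi(N)=\prod_i\cH_\pi(S_i)$. Since $G$ is transitive on the factors, it has a fixed point on this set if and only if $\Aut_G(S_1)$ has one on $\cH_\pi(S_1)$. Apply Corollary \ref{matched}, Theorem \ref{main}(a) and Lemma \ref{frattini}.
\end{proof}

For Theorem B, let $N\trianglelefteq G$ and $R\in\Syl_r(G)$. Counting Sylow subgroups according to their images in $G/N$ gives the familiar formula
\begin{equation}\label{nu}
\nu_r(G)=\nu_r(G/N)\,\nu_r(NR).
\end{equation}
For $p\neq r$, we have $p\nmid\nu_r(NR)$ if and only if some $P\in\Syl_p(N)$ normalizes $R$. In that case $[R,P]\le R\cap N$, and coprime action gives
\begin{equation}\label{coprime}
R=(R\cap N)\,C_R(P).
\end{equation}

\begin{lem}\label{sylowred}
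Let $N$, $S$ and $A$ be as in Corollary \ref{matched}, and suppose that $p\ne r$ divides $|S|$.
\begin{enumerate}
\item[(a)] $p\nmid\nu_r(NR)$ if and only if $R$ normalizes every $S_i$ and $p\nmid\nu_r(SQ_A)$.
\item[(b)] If $p\nmid\nu_r(NR)$, then every $r$-element of $G^*$ normalizes every simple factor of $N^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $P\in\Syl_p(N)$ normalizes $R$, then \eqref{coprime} shows that $R$ normalizes each $S_i$, because $P\cap S_i\ne1$. So we may assume that $R$ normalizes each $S_i$.

Then $R\in\Syl_r(N_G(S_i))$. If $R_i$ is the image of $R$ in $\Aut(S_i)$, it follows that $S_iR_i\cong SQ_A$. This group is a quotient of $NR$, so $\nu_r(SQ_A)$ divides $\nu_r(NR)$. Conversely, suppose that $p\nmid\nu_r(SQ_A)$, and choose $P_i\in\Syl_p(S_i)$ normalizing $R_i$. Then $[P_i,R]\le R_i\cap S_i=R\cap S_i$. So $P_1\times\dots\times P_k$ normalizes $R$.

(b) For an $r$-element $x\in G$ put
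\[
f_x(t)=\sum_y t^{\wt(y)},
\]
where $y$ runs over the $p$-elements of $C_N(x)$. Define $f_{x^*}$ likewise. By Lemma \ref{count} and \eqref{weight}, $f_x=f_{x^*}$.

Suppose that $x$ has cycles of lengths $m_1,m_2,\dots$ on the simple factors. Then $C_N(x)$ is a direct product of diagonal subgroups, one for each cycle. So
\[
f_x(t)=\prod_j(1+a_jt^{m_j})\qquad\text{with integers }a_j\ge0,
\]
and similarly for $x^*$.

Now take $x\in C_R(P)$, with $P$ as in \eqref{coprime}. Then all $m_j=1$ and all $a_j>0$. Hence $f_{x^*}$ has degree $k$ and only real roots. The degree forces all the numbers $a_j$ for $x^*$ to be positive. Since $1+at^m$ has a nonreal root when $a>0$ and $m\ge2$, all cycles of $x^*$ have length one.

By \eqref{coprime}, every class of $r$-elements of $G/N$ contains the image of such an $x$. So every class of $r$-elements of $G^*/N^*$ contains the image of such an $x^*$, and (b) follows.
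\end{proof}

\begin{proof}[Proof of Theorem B]
Let $N$ be minimal normal in $G$, and let $R'\in\Syl_r(G^*)$. By induction, \eqref{nu} and symmetry, it suffices to show that $p\nmid\nu_r(NR)$ implies $p\nmid\nu_r(N^*R')$. This is clear if $p\nmid|N|$. If $N$ is a $p$-group, the condition says that every $r$-element centralizes $N$, and Lemma \ref{count} applies. In the remaining case apply Lemma \ref{sylowred}, Corollary \ref{matched} and Theorem \ref{main}(b).
\end{proof}

It remains to prove Theorem \ref{main}. An automorphism of a nonabelian simple group which fixes every class is inner \cite[Theorem C]{FS}. So if $|\Out(S)|\le2$, then matched groups are equal, as they have the same number of orbits on $S$. This covers the sporadic groups, the Tits group and the alternating groups other than $\Alt_6\cong\PSL_2(9)$.

\section{Matched groups of Lie type}

From now on $S=\bG^F/Z$ with $Z=Z(\bG^F)$. Here $\bG$ is a simple, simply connected algebraic group of rank $n$ in characteristic $\ell$. Fix a pinning of $\bG$, and let $\phi$ be the standard Frobenius map over $\FF_\ell$. Either $F$ is the product of $\phi^f$ and a (possibly trivial) graph automorphism, and then we put $q=\ell^f$, or $S$ is a Suzuki or Ree group. We write $\PSL^+$ and $\PSL^-$ for the linear and unitary groups, and similarly for $\SL$ and $\GL$.

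We have $\Out(S)=D\rtimes\Xi$, where $D$ is the group of outer diagonal automorphisms and $\Xi$ is the group of standard field and graph automorphisms \cite[Theorem 2.5.12]{GLS}. Let $\Phi=\langle\phi\rangle\le\Xi$. There are three cases.
\begin{itemize}
\item For the untwisted types $A_n$ ($n\ge2$), $D_n$ and $E_6$, we have $\Xi=\Phi\times\Gamma$, where $\Gamma$ is the group of diagram symmetries.
\item For $B_2(2^f)$, $G_2(3^f)$ and $F_4(2^f)$, we have $\Xi=\langle\rho\rangle$, where $\rho$ is the exceptional isogeny and $\rho^2=\phi$.
\item Otherwise $\Xi=\Phi$.
\end{itemize}
Let $\bar A$ and $\bar B$ be the images of $A$ and $B$ in $\Out(S)/D=\Xi$.

\subsection{Semisimple classes}
Let $\chi_1,\dots,\chi_n$ be the trace functions of the irreducible $\bG$-modules whose highest weights are the fundamental weights $\omega_1,\dots,\omega_n$, numbered as in Bourbaki. By Steinberg \cite[\S6]{St}, the map
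\[
s\mapsto(c_1,\dots,c_n)=(\chi_1(s),\dots,\chi_n(s))
\]
identifies the semisimple classes of $\bG$ with $\overline{\FF}_\ell^{\,n}$. Centralizers of semisimple elements are connected, so the semisimple classes of $\bG^F$ correspond to the $F$-fixed points \cite[\S\S3.5, 3.7]{Ca}. The set $\cC$ of classes of $\ell'$-elements of $S$ is therefore the set of $Z$-orbits on the $F$-fixed points, where $z\in Z$ multiplies $c_i$ by $\omega_i(z)$.

It follows that $D$ acts trivially on $\cC$. The map $\phi$ raises each coordinate to the $\ell$th power, so it acts on $\cC$ as $s\mapsto s^\ell$. Graph automorphisms permute the coordinates. In the types $A_n$, $D_n$ ($n$ odd) and $E_6$, the nontrivial one acts as $s\mapsto s^{-1}$. The isogeny $\rho$ permutes the coordinates up to $\ell$th powers and moves every node.

Call $S$ \emph{small} if it is $\PSL_3(4)$, $\PO_8^+(2)$ or $\PO_8^+(3)$.

\begin{lem}\label{regular}
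If $S$ is not small, then $\Xi$ has a regular orbit on $\cC$.
\end{lem}

\begin{proof}
Let $e=|\Phi|$, and let $\xi$ generate $\FF_{\ell^e}^\times$.

If $S=\PO_8^+(q)$ with $q\ge4$, take $c=(0,\xi,1,\xi)$. The group $Z$ acts by sign changes, and both $Z$ and $\Gamma$ fix $c_2$. If $\phi^j\gamma$ fixes the $Z$-orbit of $c$, with $\gamma\in\Gamma$, then $\phi^j$ fixes $\xi$ and so is trivial. Then $\gamma=1$, because $c_1^2,c_3^2,c_4^2$ are distinct.

For the other groups, twisted or not, choose nodes as follows. Take $(i,i')=(2,1)$ in type $A_n$ with $n\ge4$, and $(i,i')=(3,1)$ in type $E_6$. Take $(i,i')=(n,1)$ in type $D_n$ with $n\ge3$, where $D_3=A_3$ and ${}^3D_4$ is excluded. In all remaining cases take $i=1$ and omit $i'$. There is an $F$-fixed point $c$ with $c_i=\xi$ and $c_{i'}=1$ which vanishes outside the $F$-orbits of these nodes.

No element of $\Xi\setminus\Phi$ preserves the support of $c$. So the stabilizer of the $Z$-orbit of $c$ is $\langle\phi^j\rangle$ for some $j\mid e$. Write $\phi^j(c)=zc$ with $z\in Z$. Then $\omega_{i'}(z)=1$ whenever $i'$ is defined. It follows in every case that $z$ has order at most $2$, except in type $A_2$, where it has order at most $3$.

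On the other hand, $\omega_i(z)=\xi^{\ell^j-1}$ has order $(\ell^e-1)/(\ell^j-1)$. If $j<e$, this is at least $3$, with equality only for $\ell^e=4$. The only simple group of type $A_2$ with $\ell^e=4$ is $\PSL_3(4)$. Hence $j=e$.
\end{proof}

For $U\le\Xi$ and a set of primes $\sigma$ not containing $\ell$, put
\[
w_\sigma(U)=\prod_{s}\,|U:\operatorname{Stab}_U(s^S)|,
\]
where $s$ runs over all $\sigma$-elements of $S$. Write $w=w_{\ell'}$. These numbers depend only on the conjugacy class of $U$.

Let $\Psi=\Xi$ for the untwisted types $A_n$, $D_n$ ($n$ odd) and $E_6$, and let $\Psi=\Phi$ otherwise. Then $\Psi$ is central in $\Xi$. It acts on $\cC$ by power maps, whose exponents may be chosen prime to $|S|$. If $A$ and $B$ are matched, then
\begin{equation}\label{w}
w_\sigma(\bar AV)=w_\sigma(\bar BV)\qquad\text{for all }V\le\Psi.
\end{equation}
To see this, partition the $\sigma$-elements of $S$ into blocks according to the $\bar AV$-orbits of their classes. Each block is the union of the images of an $A$-class under the power maps in $V$. The matching therefore gives a size-preserving bijection between the blocks for $A$ and those for $B$. Finally, the product of $|K|^{|K|}$ over the blocks $K$ for $A$ equals $w_\sigma(\bar AV)\prod_s|s^S|$, and likewise for $B$.

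\begin{prop}\label{fieldgraph}
If $A$ and $B$ are matched and $S$ is not small, then $\bar A$ and $\bar B$ are conjugate in $\Xi$.
\end{prop}

\begin{proof}
By Lemma \ref{regular}, $U<U'$ implies $w(U)<w(U')$. So an element $\psi\in\Psi$ lies in $\bar A$ if and only if $w(\bar A\langle\psi\rangle)=w(\bar A)$. By \eqref{w},
\[
\bar A\cap\Psi=\bar B\cap\Psi .
\]
This settles the case $\Xi=\Psi$. If $\Xi=\langle\rho\rangle$, then $\bar A$ and $\bar B$ contain this intersection with index at most $2$. As $\Xi$ is cyclic, one of them contains the other. Then $w(\bar A)=w(\bar B)$ gives $\bar A=\bar B$.

There remains the untwisted type $D_n$ with $n\ge4$ even. Let $\Phi_A$ and $\Gamma_A$ be the projections of $\bar A$ to the factors of $\Xi=\Phi\times\Gamma$, and similarly for $B$.

By \eqref{w}, $w(\Phi\Gamma_A)=w(\Phi\Gamma_B)$. The groups $\Gamma_A$ and $\Gamma_B$ cannot have orders $2$ and $3$, since then this common value divided by $w(\Phi)$ would be a nontrivial power of both $2$ and $3$. As $\Gamma\le\Sym_3$, one of them is conjugate to a subgroup of the other. By strict monotonicity of $w$ we may assume that $\Gamma_A=\Gamma_B$.

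Next we show that $\Phi_A=\Phi_B$. We may assume $f>1$. By Zsigmondy's theorem there is a prime $v$ modulo which $\ell$ has order $f(2n-2)$. The group $\Gamma$ centralizes a subgroup of type $B_{n-1}(q)$ if $n>4$, and of type $G_2(q)$ if $n=4$. By the order formulas this subgroup contains a Sylow $v$-subgroup of $S$. So $\Gamma$ fixes every class of $v$-elements.

Since $v\nmid|Z|$, we may identify these classes with those of $\bG^F$. For a $v$-element $s\ne1$, the eigenvalues different from $1$ on the natural $2n$-dimensional module are $\lambda^{q^i}$, $0\le i<2n-2$, for some $\lambda$. If $s^{\ell^j}$ is conjugate to $s$, then $\ell^j\equiv q^i\pmod v$ for some $i$, and so $f\mid j$. Thus the stabilizer of $s^S$ in $\Xi$ is exactly $\Gamma$. Hence $w_{\{v\}}(\bar A)=|\Phi_A|^m$, where $m>0$ is the number of nontrivial $v$-elements of $S$. By \eqref{w}, $\Phi_A=\Phi_B$.

By Goursat's lemma, $\bar A$ and $\bar B$ are now each determined by an epimorphism from $\Gamma_A$ onto the cyclic group $\Phi_A/(\bar A\cap\Phi)$. This epimorphism is unique unless both groups have order $3$. In that case the two possibilities are conjugate under $\Gamma=\Sym_3$.
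\end{proof}

\subsection{Unipotent classes}

\begin{prop}\label{diagonal}
Let $S$ be $\PSp_{2n}(q)$ with $n\ge1$, $\Omega_{2n+1}(q)$, $\PO_8^+(q)$ or $\PSL_4^\pm(q)$. Assume that $\ell\ge5$ and $q-1>|Z|$. Let $A$ and $B$ be matched.
\begin{enumerate}
\item[(a)] $A/S$ is conjugate in $\Out(S)$ to a subgroup of $\Xi$ if and only if $B/S$ is.
\item[(b)] If $S=\PSL_4^\pm(q)$, then $A/S\le D^2\Xi$ if and only if $B/S\le D^2\Xi$. Here $D^2$ is the subgroup of index $2$ in the cyclic group $D$.
\end{enumerate}
\end{prop}

\begin{proof}
The prime $\ell$ is good. So $D$ permutes the classes of regular unipotent elements of $S$ regularly, and these elements have centralizers of order $q^n$ in $S$; see \cite[Chapter 14]{DM}. One such element is the product $\prod_\alpha x_\alpha(1)$ over the simple roots. Order the factors so that roots in the same orbit of the diagram symmetries are consecutive. In our types such factors commute, so the product is fixed by $F$ and by $\Xi$. Thus the stabilizers in $\Out(S)$ of the regular unipotent classes are the conjugates of $\Xi$.

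We claim that an $\ell$-element $u\in S$ is regular if and only if
\begin{equation}\label{reg}
C_S(u)\text{ is an $\ell$-group}\qquad\text{and}\qquad |u^A|_\ell\ge|S|_\ell/q^n .
\end{equation}
Regular elements satisfy \eqref{reg}. Conversely, assume \eqref{reg}, and view $u$ as a unipotent element of $\bG^F$. Let $\bT$ be an $F$-stable maximal torus of $C_\bG(u)^\circ$. Then $\bT^F\le Z$, while $|\bT^F|\ge(q-1)^{\dim\bT}$. So $\bT=1$ and $C_\bG(u)^\circ$ is unipotent. If $u$ is not regular, this group has dimension greater than $n$, so $q^{n+1}$ divides $|C_S(u)|$. Since $|\Out(S)|_\ell\le f<q$, we get $|u^A|_\ell<|S|_\ell/q^n$, a contradiction.

The first condition in \eqref{reg} says that $u^A$ is the $\ell$-part of no other $A$-class. So the matching preserves the regular unipotent classes. Now $A$ fixes a regular unipotent $S$-class if and only if some regular unipotent $A$-class has size $|S|/q^n$. This proves (a).

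In (b), $S$ has five nonregular unipotent classes: one for each of the Jordan types $(1^4)$, $(2,1^2)$ and $(3,1)$, and two of type $(2,2)$. A generator of $D$ interchanges the last two. One of them contains the $\Xi$-fixed element $x_\alpha(1)x_\beta(1)$, where $\alpha$ and $\beta$ are the end nodes. So the number of nonregular unipotent $A$-classes is five if $A/S\le D^2\Xi$, and four otherwise. The matching preserves this number.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}

We may assume that all primes in $\pi$ divide $|S|$ and that $\cH=\cH_\pi(S)$ is nonempty. There is nothing to prove if $\Aut(S)$ fixes a member of $\cH$. We use the classification of the Hall subgroups of simple groups, which is collected in \cite[Appendix 1]{VR}. In each case we state what we take from it.

\subsection{The case $\ell\in\pi$}
Every Hall $\pi$-subgroup is parabolic or lies in a Borel subgroup \cite[Theorem 8.3]{VR}. Borel subgroups are solvable, so those of the second kind, if any, form a single $\Aut(S)$-invariant class. We may therefore assume that all Hall $\pi$-subgroups are proper parabolic subgroups other than Borel subgroups. Then $D$ acts trivially on $\cH$, and Proposition \ref{fieldgraph} applies unless $S$ is small.

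The small groups have no such Hall subgroups. Indeed, a parabolic subgroup other than a Borel subgroup has order divisible by $6$. The indices of the maximal parabolic subgroups are $21$ in $\PSL_3(4)$, $135$ and $1575$ in $\PO_8^+(2)$, and $1120$ and $36400$ in $\PO_8^+(3)$. None of these is prime to $6$.

\subsection{The case $\ell\notin\pi$ and $\{2,3\}\not\subseteq\pi$}
If $2\notin\pi$, then $|\cH|=1$ by \cite{Gr}. If $2\in\pi$ and $3\notin\pi$, then every Hall $\pi$-subgroup has a Sylow tower \cite[\S5]{RV06}. Hall subgroups having Sylow towers for the same ordering of the primes are conjugate \cite[Theorem A1]{Ha}. So $\Aut(S)$ fixes every member of $\cH$.

\subsection{The case $\ell\notin\pi$ and $2,3\in\pi$}
Here $\ell\ge5$. The Hall subgroups are determined in \cite{RV10}; the results are restated in \cite[8.10--8.15]{VR}. For the exceptional types $|\cH|=1$. So let $S$ be classical.

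\medskip\noindent\emph{Symplectic groups, including $\PSL_2(q)$.}
A Hall $\pi$-subgroup of $\PSL_2(q)$ is dihedral, or isomorphic to $\Alt_4$, $\Sym_4$ or $\Alt_5$. When they occur, these kinds form $1$, $1$, $2$ and $2$ classes respectively. Every Hall $\pi$-subgroup of $\Sp_{2n}(q)$ is conjugate to a subgroup of $M=\SL_2(q)\wr\Sym_n$.

We claim that $\phi$ acts trivially on $\cH$. First let $n=1$. If $\Alt_5$ occurs, then $q\equiv\pm3\pmod8$, so $\phi$ has odd order and fixes both classes. A subgroup $\Sym_4$ is the normalizer of a four-group. All four-groups of $S$ are conjugate under $\PGL_2(q)$, and one of them lies in $\PSL_2(\ell)$. So $\phi$ fixes one class of subgroups $\Sym_4$, and hence both.

For general $n$, let $H\le M$ be a Hall $\pi$-subgroup, and put $M_0=\SL_2(q)^n$ and $H_0=H\cap M_0$. We may take $\phi$ to act coordinatewise on $M_0$ and trivially on $\Sym_n$. By the case $n=1$, some $M_0$-conjugate $H'$ of $H^\phi$ satisfies $H'\cap M_0=H_0$. Also $M_0H'=M_0H$. So $H/H_0$ and $H'/H_0$ are complements to the normal $\pi'$-subgroup $N_{M_0}(H_0)/H_0$ of $N_{M_0H}(H_0)/H_0$. They are conjugate by the Schur--Zassenhaus theorem, which proves the claim.

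Here $\Xi=\Phi$ has index $2$ in $\Out(S)$. So the fixed points of $A$ on $\cH$ depend only on whether $A/S\le\Xi$. Apply Proposition \ref{diagonal}(a).

\medskip\noindent\emph{Linear and unitary groups.}
A Hall $\pi$-subgroup of $\SL_m^\eta(q)$, $m\ge3$, is of one of the following kinds.
\begin{enumerate}
\item[(i)] It is monomial, and either $m=3$ or $q\equiv\eta\pmod{12}$. These subgroups form one class.
\item[(ii)] It is conjugate to a subgroup of
\[
L=(\GL_2^\eta(q)\wr\Sym_k)\times\GL_1^\eta(q)^{m-2k},\qquad k=\lfloor m/2\rfloor,
\]
and both $\GL_2^\eta(q)$ and $\Sym_k$ lie in $E_\pi$.
\item[(iii)] We have $m=4$, $\pi=\{2,3,5\}$, $q\equiv5\eta\pmod8$ and $q\equiv-\eta\pmod3$, and it is the normalizer $4.2^4.\Alt_6$ of an absolutely irreducible subgroup $4\circ2^{1+4}$. These subgroups form two classes, which are interchanged by $D$.
\item[(iv)] We have $m=11$ and $q\equiv-\eta\pmod3$, and it belongs to one further class.
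\end{enumerate}
Moreover, a Hall $\pi$-subgroup of $\GL_2^\eta(q)$ has projective image dihedral or $\Sym_4$, and any two of the same kind are conjugate.

Suppose that (ii) occurs. Let $E$ be generated by the entrywise Frobenius map and the inverse transpose, using an orthonormal basis in the unitary case. Then $E$ normalizes $L$. Each class of Hall $\pi$-subgroups of $\GL_2^\eta(q)$ is $E$-invariant. So the base group $L_0=\GL_2^\eta(q)^k\times\GL_1^\eta(q)^{m-2k}$ has an $LE$-invariant class of Hall $\pi$-subgroups. As $LE/L_0\cong\Sym_k\times E$ lies in $E_\pi$, Lemma \ref{frattini} gives $LE\in E_\pi$. This group has $\pi'$-index in $\GL_m^\eta(q)\rtimes E$, which maps onto $\Aut(S)$. So $\Aut(S)\in E_\pi$, and $\Aut(S)$ fixes a member of $\cH$ by Lemma \ref{frattini}.

The other three cases exclude one another. So we may assume that $\cH$ consists of the two classes in (iii). Then $|Z|=4$, and the absolutely irreducible subgroups $4\circ2^{1+4}$ are conjugate under $\GL_4^\eta(q)$ \cite[\S4.6]{KL}. The group $\Xi$ centralizes a subgroup $\Sp_4(\ell)$ of $\SL_4^\eta(q)$, and this subgroup contains the tensor product $Q_8\circ D_8$. Hence $\Xi$ normalizes $Z\circ Q_8\circ D_8\cong4\circ2^{1+4}$, and therefore a Hall $\pi$-subgroup. So the kernel of the action of $\Out(S)$ on $\cH$ is $D^2\Xi$. Since $\ell\ge7$, Proposition \ref{diagonal}(b) applies.

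\medskip\noindent\emph{Orthogonal groups.}
Let $\varepsilon=\pm1$ satisfy $q\equiv\varepsilon\pmod4$. A Hall $\pi$-subgroup of $S=\PO_m^\eta(q)$, $m\ge7$, is of one of the following kinds.
\begin{enumerate}
\item[(i)] Its preimage in $\Omega_m^\eta(q)$ lies in a subgroup $M=(\OO_2^\varepsilon(q)\wr\Sym_k)\times J$ of the full orthogonal group. Here $J$ is $1$, $\OO_1(q)$ or $\OO_2^{-\varepsilon}(q)$, according to $m$ and $\eta$. These subgroups form one class.
\item[(ii)] We have $m=11$ or $(m,\eta)=(12,-)$. Also $\pi=\{2,3\}$, $q\equiv\varepsilon\pmod{12}$ and $(q^2-1)_\pi=24$.
\item[(iii)] We have $\pi=\{2,3,5,7\}$ and $q\equiv\pm3\pmod8$, and it is $\Omega_7(2)$ in $\Omega_7(q)$, $\Omega_8^+(2)$ in $\PO_8^+(q)$, or $2.\Omega_8^+(2).2$ in $\Omega_9(q)$. For $m=7,9$ there are two such classes, interchanged by $D$. For $m=8$ there are four, on which $D\Gamma\cong\Sym_4$ acts naturally.
\end{enumerate}

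In (i), $M$ is the normalizer of a Sylow $d$-torus, where $d=1$ if $\varepsilon=1$ and $d=2$ otherwise. These tori are conjugate \cite{BM} and are permuted by $\Aut(S)$. So the class in (i) is $\Aut(S)$-invariant.

If (ii) occurs, then so does (i), with $k=5$. Indeed, $M$ and the full orthogonal group both have $\pi$-part $2\cdot24^6$ if $m=11$, and $4\cdot24^6$ if $m=12$. Also $M\in E_\pi$, because $\Sym_5$ has a Hall $\{2,3\}$-subgroup.

So we may assume that $\cH$ consists of the classes in (iii). Then $f$ is odd. For $m=7,9$ it follows that $\Xi=\Phi$ acts trivially on $\cH$. For $m=8$, the central subgroup $\Phi$ of $\Out(S)$ acts trivially, and $\Gamma\cong\Sym_3$ fixes a point. In all three cases the stabilizers of the members of $\cH$ are the conjugates of $\Xi$. Since $\ell\ge11$, Proposition \ref{diagonal}(a) applies. This proves Theorem \ref{main}(a), and with it Theorem A. \qed

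\section{Proof of Theorem \ref{main}(b)}

We first show that diagonal automorphisms matter in only one case.

\begin{lem}\label{nodiag}
Suppose that $r$ divides $|D|$, that $p\ne r$ divides $|S|$, and that $p\nmid\nu_r(S)$. Then $r=2$ and $S=\PSL_2(q)$ with $q\equiv\pm3\pmod8$.
\end{lem}

\begin{proof}
First let $r=2$, so that $q$ is odd, and let $R\in\Syl_2(S)$. We use Kondrat'ev's description of $N_S(R)$ \cite{Ko}. For groups with $|D|$ even, other than those in the conclusion, it gives $N_S(R)=R$ except possibly in the following two cases.
\begin{itemize}
\item $S=\PSp_{2n}(q)$ with $n\ge2$, and $|N_S(R):R|=3^t$, where $t$ is the number of nonzero binary digits of $n$. Here $t<n$, while $3^n$ divides $|S|$.
\item $S=\PSL_m^\eta(q)$ with $m\ge4$ even, and $|N_S(R):R|$ divides $(q-\eta)^{t-1}$, where $t$ is the number of nonzero binary digits of $m$. Here $t-1<m-2$, while $(q-\eta)^{m-2}$ divides $|S|$.
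\end{itemize}
In none of these cases does $N_S(R)$ contain a Sylow $p$-subgroup.

Now let $r$ be odd. Then either $S=\PSL_m^\eta(q)$ with $r\mid\gcd(m,q-\eta)$, or $S=E_6^\eta(q)$ with $r=3$ dividing $q-\eta$. If $m=3$ and $(q-\eta)_3=3$, then the Sylow $3$-normalizer of $S$ is $3^2{:}Q_8$. This contains no Sylow $p$-subgroup, since $16$ divides $|S|$.

In the other cases let $R\in\Syl_r(\bG^F)$. By \cite[Theorem 5.14]{Ma}, $N_{\bG^F}(R)$ lies in the normalizer of a Sylow $1$-torus if $\eta=1$, and of a Sylow $2$-torus if $\eta=-1$. This normalizer has the form $T.W$, where $W$ is the Weyl group and $T\cong\Lambda/(q-\eta)\Lambda$ for the coroot lattice $\Lambda$. By hypothesis some $P\in\Syl_p(\bG^F)$ normalizes $R$, so $PR\le T.W$.

The Sylow $p$-subgroup $T_p$ of $T$ lies in $P$. Hence $[T_p,R]\le T_p\cap R=1$. The image of $R$ in $W$ is nontrivial, and the kernel of $\GL(\Lambda)\to\GL(\Lambda/p\Lambda)$ has no element of order $r$. So $p\nmid q-\eta$. Thus $P$ maps isomorphically onto a Sylow $p$-subgroup of $W$ which normalizes a Sylow $r$-subgroup of $W$.

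If $p=2$, then $q$ is even and $|P|>|W|_2$, a contradiction. In type $E_6$ this leaves $p=5$. But $|W|_5=5$, while $q^2(q^4-1)^2$ divides $|\bG^F|$, so that $|P|\ge25$.

So $W=\Sym_m$ with $r\mid m$, the prime $p$ is odd, and some $p$-cycle normalizes a Sylow $r$-subgroup of $\Sym_m$. The supports of the $r$-cycles in this Sylow subgroup partition the $m$ points into blocks of size $r$. The $p$-cycle moves only $p$ points, so it stabilizes each block and is supported on one of them. There it normalizes a group of order $r$, so it moves exactly $r-1$ points. Thus $p=r-1$ is even, a contradiction.
\end{proof}

We now prove Theorem \ref{main}(b). A Sylow $p$-subgroup of $S$ which normalizes $Q_A$ also normalizes $Q_A\cap S$. So if $p\mid\nu_r(S)$, then $p$ divides both $\nu_r(SQ_A)$ and $\nu_r(SQ_B)$. Assume that $p\nmid\nu_r(S)$. It suffices to show that $A/S$ and $B/S$ have Sylow $r$-subgroups which are conjugate in $\Out(S)$, since then $SQ_A\cong SQ_B$.

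Suppose that $r$ divides $|D|$. By Lemma \ref{nodiag}, $r=2$, $S=\PSL_2(q)$, and $\Out(S)=D\times\Phi$ with $|D|=2$ and $|\Phi|$ odd. The group $D$ interchanges the two classes of nontrivial $\ell$-elements of $S$. So $A/S$ contains $D$ if and only if there is just one $A$-class of such elements. The matching preserves this property.

Suppose that $r\nmid|D|$. Then a Sylow $r$-subgroup of $A/S$ is a Sylow $r$-subgroup of $D\bar A$. So Proposition \ref{fieldgraph} gives the result unless $S$ is small.

Finally, let $S$ be small, with $r\nmid|D|$. We may assume that $r$ divides $|\Xi|$. If $r=2$, then $S$ is $\PSL_3(4)$ or $\PO_8^+(2)$. The Borel subgroups have orders $2^6\cdot3$ and $2^{12}$, and $9$ divides $|\PSL_3(4)|$. This contradicts $p\nmid\nu_2(S)$.

If $r=3$, then $S$ is $\PO_8^+(2)$ or $\PO_8^+(3)$, and $\Xi=\Sym_3$. The member of $\cC$ with coordinates $(1,0,0,0)$ has a $\Xi$-orbit of length $3$. So $3$ divides $|\bar A|$ if and only if it divides $w(\bar A)$. By \eqref{w}, the Sylow $3$-subgroups of $A/S$ and $B/S$ are either both trivial or both Sylow subgroups of $\Out(S)$. This proves Theorem \ref{main}(b), and with it Theorem B. \qed

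\end{document}
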